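\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sS}{{\mathfrak S}}
\newcommand{\sM}{{\mathfrak M}}

\begin{document}
\title{A local-global principle for the Beckman--Quarles theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a positive definite quadratic space of dimension $n$ over $\q$, and let $r>0$ be represented by $V$. We say that $(V,r)$ has the {\it Beckman--Quarles property} if every map $V\to\R^n$ that preserves the single distance $\sqrt r$ is an isometry. Work of Tyszka, Zaks, Connelly and Hibi settled the rational Beckman--Quarles problem for the unit distance in $\q^n$. We settle it for all spaces and all distances: the property holds if and only if $V$ is isotropic over $\q_p$ for every prime $p$. In particular it always holds when $n\ge5$. We also classify the rational distance graphs up to isomorphism, and those of a given dimension $n\ge5$ up to homomorphism.
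\end{abstract}

\maketitle

\section{Introduction}
Let $(V,Q)$ be a positive definite quadratic space of dimension $n$ over $\q$, and let $r$ be a positive number represented by $V$. The {\it distance graph} $G(V,r)$ has vertex set $V$, two vertices $x,y$ being adjacent when $Q(x-y)=r$. A map $f$ from $V$ to a Euclidean space is called {\it $r$-preserving} if $|f(x)-f(y)|^2=r$ for all adjacent $x,y$. It need not be injective or continuous. The pair $(V,r)$ has the {\it Beckman--Quarles property} if every $r$-preserving map $V\to\R^n$ preserves all distances.

In 1953 Beckman and Quarles \cite{bq} proved that for $n\ge2$, every map $\R^n\to\R^n$ preserving the distance $1$ is an isometry. The rational version of the question goes back to Benda and Perles \cite{bp}. For $V=\q^n$ with the sum of squares and $r=1$, the answer is negative when $n\le4$. Tyszka \cite{t} showed that unit distance preserving self-maps of $\q^8$ are isometries. Zaks \cite{z1} extended this to infinitely many dimensions, and Connelly and Zaks \cite{cz} to all even $n\ge6$. The remaining dimensions $n\ge5$ are due to Hibi (see the survey \cite{z2}).

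These proofs rest on explicit configurations built from regular simplices, and so they depend on the arithmetic of the particular form and distance. Over $\q$ a change of distance is not merely a change of scale. For instance, if $n$ is odd, then $\q^n$ contains a regular $n$-simplex of edge $\sqrt r$ for at most one square class of $r$. Bau, Johnson and Noble \cite{bjn} studied the cliques of the graphs $G(\q^n,r)$, and showed that these graphs are all isomorphic exactly when $n=1$, $n=2$ or $4\mid n$. To our knowledge, neither the Beckman--Quarles problem nor the isomorphism problem has been solved for a general distance or a general space.

Here we solve both. Call $V$ {\it locally isotropic} if $V_p=V\otimes\q_p$ is isotropic for every prime $p$. Our main result, Theorem \ref{main}, says that
$$
\text{$(V,r)$ has the Beckman--Quarles property}\iff\text{$V$ is locally isotropic}.
$$
Every space of dimension at least $5$ is locally isotropic. No positive definite space of dimension at most $3$ is, by Hilbert reciprocity. In dimension $4$ both cases occur: $\langle1,1,1,2\rangle$ is locally isotropic and $\langle1,1,1,1\rangle$ is not.

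We construct no rigid configuration in $V$. Instead we show that the closure of the graph of an $r$-preserving map contains the graph of an $r$-preserving map defined on all of $V\otimes\R$, to which the real theorem applies. The main step replaces an arbitrary finite colouring of $V$ by a measurable one. Transference theorems of this kind for colourings of Euclidean spaces were obtained recently by Davies \cite{d}. Our version uses an estimate for exponential sums over spheres of the type proved, for sums of squares, by Magyar, Stein and Wainger \cite{msw} and by Magyar \cite{m1}. It also uses a pigeonhole argument over denominators, in the spirit of \cite{m2} and \cite{lm}. We need arbitrary forms and highly divisible radii, so we prove these steps in full.

After scaling $Q$, we assume that $r=1$ unless stated otherwise. We regard $V$ as a dense subset of the Euclidean space $E=V\otimes\R$ and write $|x|=Q(x)^{1/2}$. We fix a basis $e_1,\dots,e_n$ of $V$ with $Q(e_1)=1$, and use it to identify $V$ with $\q^n$ as a vector space. The dot product $x\cdot y$, the maximum norm $\|x\|$ and Lebesgue measure refer to these coordinates. We also fix a positive integer $k$ such that
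$$
F(x)=kQ(x)=\tfrac12x^tAx
$$
has integer coefficients. We put $e(z)=e^{2\pi iz}$, and $\widehat\mu(\xi)=\int e(-\xi\cdot x)\,d\mu(x)$ for a measure $\mu$. Implied constants may depend on $k$ and $A$.

Standard facts on quadratic spaces are taken from \cite{om}, and those on the circle method and on Kloosterman sums from \cite{ik}.

\section{General tools}
In this section $V$ is locally isotropic, and hence $n\ge4$.

\begin{lem}\label{path}
If $x,y\in V$ and $|x-y|<3$, then $x$ and $y$ are joined in $G(V,1)$ by a path of length at most $3$.
\end{lem}

\begin{proof}
We may assume that $x=0$ and $c=Q(y)>0$. Let $s$ be a rational number with
$$
|\sqrt c-1|<\sqrt s<\min(2,\sqrt c+1).
$$
This range is not empty since $0<c<9$. The binary spaces
$$
U_1\simeq\begin{pmatrix}1&\frac{1+c-s}2\\ \frac{1+c-s}2&c\end{pmatrix},\qquad
U_2\simeq\begin{pmatrix}1&\frac{2-s}2\\ \frac{2-s}2&1\end{pmatrix}
$$
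are then positive definite. We choose $s$ in this range with $|s|_p$ very large for all $p\mid 2k\det A$. For these primes $-4s^{-2}\det U_i$ is close to $1$. So $U_1$ and $U_2$ are hyperbolic planes over $\q_p$, and $V_p$ represents them. For any other prime, $V_p\simeq\langle1\rangle\perp W$, where $W$ is spanned by a unimodular lattice of rank at least $3$. Thus $W$ is universal, and $V_p$ represents every binary space that represents $1$. By the Hasse--Minkowski theorem $V$ represents $U_1$ and $U_2$.

Witt's theorem now gives a unit vector $u$ with $Q(y-u)=s$, and then unit vectors $u',u''$ with $y-u=u'-u''$.
\end{proof}

Let $\sigma$ be the rotation invariant probability measure on the unit sphere of $E$. Recall that $\widehat\sigma(\xi)\to0$ as $\|\xi\|\to\infty$. For a positive integer $q$, let $\sigma_q$ be the uniform probability measure on the set of unit vectors in $q^{-1}\z^n$. This set contains $e_1$. The essential point of the next lemma is that $h$ and $R$ do not depend on $m$.

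\begin{lem}\label{exp}
For every $\epsilon>0$ there are a positive integer $h$ and a number $R\ge1$ with the following properties. First, $|\widehat\sigma(\xi)|\le\epsilon$ for $\|\xi\|>R$. Second, if $m$ is any positive integer, $\ell$ is a prime that is large in terms of $m$ and $\epsilon$, and $q=m\ell$, then

\noindent {\rm (i)} $|\widehat\sigma_q(\xi)-\widehat\sigma(\xi)|\le\epsilon$ for $\|\xi\|\le R$;

\noindent {\rm (ii)} $|\widehat\sigma_q(\xi)|\le\epsilon$ for $\xi\notin\frac qh\z^n+[-R,R]^n$.
\end{lem}

\begin{proof}
Put $N=kq^2$ and
$$
S(\theta)=\sum_{x\in\z^n,\ F(x)=N}e(\theta\cdot x),
$$
so that $\widehat\sigma_q(q\theta)=S(\theta)/S(0)$. We use Kloosterman's form of the circle method \cite[Chapter 20]{ik}. All estimates will be uniform in $\theta$.

\smallskip
{\it Step 1: the dissection.} We have
$$
S(\theta)=\int_0^1\sum_{x\in\z^n}e\big((\alpha+i/N)(F(x)-N)+\theta\cdot x\big)\,d\alpha.
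$$
Use the Farey dissection of order $X=\lfloor\sqrt N\rfloor$. On the arc around $a/b$, write $\alpha=a/b+\beta$ and $w=\beta+i/N$. This arc contains the range $|\beta|\le1/(2bX)$ and lies in the range $|\beta|\le1/(b\sqrt N)$. For fixed $b$ and $\beta$, the numerators $a$ whose arcs contain $a/b+\beta$ are those for which the inverse $\bar a$ modulo $b$ lies in a certain interval. By Poisson summation the integrand equals
$$
b^{-n}e(-aN/b)\,e(-Nw)\sum_{l\in\z^n}\mathcal G(a,b,l)\,J(w,\theta-l/b),
$$
where
$$
\mathcal G(a,b,l)=\sum_{x\bmod b}e\Big(\frac{aF(x)+l\cdot x}b\Big),\qquad
J(w,y)=\int_{\R^n}e\big(wF(x)+y\cdot x\big)\,dx.
$$
Here $\mathcal G(a,b,l)\ll b^{n/2}$ and
$$
|J(w,y)|=(\det A)^{-1/2}|w|^{-n/2}\exp\Big(-\frac{\pi\, y^tA^{-1}y}{N|w|^2}\Big).
$$
On the arc we have $b^2N|w|^2\le2$, so $\sum_l|J(w,\theta-l/b)|\ll|w|^{-n/2}$. Also $\int_\R|w|^{-n/2}d\beta\ll N^{n/2-1}$. Hence the arcs with denominator $b$ contribute $O(K(b)N^{n/2-1})$, where
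$$
K(b)=b^{-n}\max_{l,I}\Big|\sum_{\bar a\in I}e(-aN/b)\,\mathcal G(a,b,l)\Big|.
$$
Here $I$ runs over the intervals modulo $b$, and $a$ always runs over reduced residues.

We claim that
\begin{equation}\label{tail}
\sum_{b>P}K(b)\ll_m P^{-1/8}\qquad\text{uniformly in $\ell$}.
\end{equation}
For $n\ge5$ this follows from $K(b)\ll b^{1-n/2}$. Let $n=4$. Completing the sum costs a factor $O(\log 2b)$ and leads to the sums $\sum_ae((t\bar a-aN)/b)\,\mathcal G(a,b,l)$. These factor into sums of the same type over the prime powers $p^j\,\|\,b$. If $p\nmid2N\det A$, completing the square shows that the factor at $p$ is $\pm p^{2j}$ times a Kloosterman sum with one argument prime to $p$. Its absolute value is therefore at most $2p^{5j/2}$. Write $b=b_0b_1$, where $b_1$ is the largest divisor of $b$ prime to $2N\det A$, and let $\omega$ count distinct prime factors. We obtain
$$
b^{1/8}K(b)\ll b^{-7/8}(\log2b)\,2^{\omega(b_1)}b_1^{-1/2}\ll b_0^{-1/2}b_1^{-5/4}.
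$$
Since $b_0$ is composed of primes dividing $2km\ell\det A$, the sum of the right side over all $b$ is $O_m(1)$. This proves \eqref{tail}.

\smallskip
{\it Step 2: the main term.} Fix $m$ and $P$, and let $\ell\to\infty$. For $b\le P$, let $l_b$ be a point of $\z^n$ nearest to $b\theta$. The terms with $l\ne l_b$ add up to $O_P(N^{n/4})$, on an arc of length $O(N^{-1/2})$. In the term $l=l_b$ we extend the integral to all $\beta\in\R$. Both steps cause an error $O_P(N^{n/4-1/2})$. Fourier inversion gives
$$
\int_\R e(-Nw)J(w,y)\,d\beta=c\,N^{n/2-1}\,\widehat\sigma(qy)
$$
for a constant $c>0$. With
$$
T(b,\rho)=b^{-n}\sum_ae(-aN/b)\,\mathcal G(a,b,b\rho)\qquad(\rho\in b^{-1}\z^n),
$$
it follows that
$$
\frac{S(\theta)}{cN^{n/2-1}}=\sum_{b\le P}T(b,l_b/b)\,\widehat\sigma\big(q(\theta-l_b/b)\big)+O_m(P^{-1/8})+o(1).
$$
For large $\ell$ there is at most one $\rho\in\q^n$ that has denominator $d\le P$ and satisfies $\|\theta-\rho\|\le q^{-1/2}$. The terms with $l_b/b\ne\rho$ are $o(1)$, and $l_b/b=\rho$ exactly when $d\mid b$. Put $\sS(\rho)=\sum_{b\equiv0\,(d)}T(b,\rho)$. Using \eqref{tail} again, we get
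\begin{equation}\label{asy}
\frac{S(\theta)}{cN^{n/2-1}}=\sS(\rho)\,\widehat\sigma\big(q(\theta-\rho)\big)+O_m(P^{-1/8})+o(1).
\end{equation}
The first term on the right is omitted if there is no such $\rho$.

\smallskip
{\it Step 3: the singular series.} By the Chinese remainder theorem, $\sS(\rho)$ is a product of local factors. If $p^v\,\|\,d$ with $v\ge1$, the factor at $p$ is
$$
\ll\sum_{j\ge v}p^{j(1-n/2)}\ll p^{-v}.
$$
If $p\nmid d$, the factor is the local density $\delta_p$ of the equation $F(x)=N$.

We claim that $\delta_p\gg1$, uniformly in $p$ and $q$. If $p\nmid2\det A$, the congruence $F(x)\equiv N\pmod p$ has at least $p^{n-1}-p^{n/2}$ nonzero solutions. They are all nonsingular, so $\delta_p\ge2/3$. Let $p\mid2\det A$. By Hensel's lemma it suffices to find a solution $x\in\z_p^n$ that is divisible only by a bounded power of $p$. Since $V_p$ is isotropic, $F$ has a primitive zero in $\z_p^n$. Near this zero there is a primitive solution as soon as $\operatorname{ord}_pN$ exceeds some constant. Otherwise we take $x=qe_1$. This proves the claim.

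Consequently there is a constant $C$, independent of $m$ and $\ell$, such that
\begin{equation}\label{ratio}
\frac{|\sS(\rho)|}{\sS(0)}\le\frac{C^{\omega(d)}}d\ll d^{-1/2}.
\end{equation}
The bounds of Step 1 also give $\delta_p=1+O(p^{-3/2})$ for $p\nmid2N\det A$. Hence $\sS(0)\gg_m1$. Dividing \eqref{asy} by the same formula at $\theta=0$, we find for $\xi=q\theta$ and for $P$ large in terms of $m$ that
\begin{equation}\label{final}
\widehat\sigma_q(\xi)=\frac{\sS(\rho)}{\sS(0)}\,\widehat\sigma(\xi-q\rho)+O_m(P^{-1/8})+o(1).
\end{equation}

By \eqref{ratio} there are $d_0$ and $R\ge1$, depending only on $\epsilon$, such that the first term of \eqref{final} has absolute value at most $\epsilon/2$ unless $d\le d_0$ and $\|\xi-q\rho\|\le R$. We may also assume that $|\widehat\sigma|\le\epsilon$ outside $[-R,R]^n$. Let $h=d_0!$. Given $m$, take first $P$ and then $\ell$ so large that the error in \eqref{final} is at most $\epsilon/2$. This proves (ii). If $\|\xi\|\le R$ and $\ell$ is large, then $\rho=0$, and (i) follows.
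\end{proof}

We call two subsets of $V$, not necessarily distinct, {\it separated} if no edge of $G(V,1)$ joins a point of the first to a point of the second.

\begin{thm}\label{trans}
Let $D\subset E$ be an open ball, and let $V\cap D=C_1\cup\dots\cup C_t$ be any partition. Then there are measurable functions $g_1,\dots,g_t:E\to[0,1]$ such that

\noindent {\rm (i)} $g_1+\dots+g_t=1$ almost everywhere on $D$;

\noindent {\rm (ii)} $g_i$ vanishes outside the closure of $C_i$;

\noindent {\rm (iii)} $\iint g_i(x)g_j(x+u)\,dx\,d\sigma(u)=0$ whenever $C_i$ and $C_j$ are separated.
\end{thm}

\begin{proof}
For a coset $\Gamma=y+q^{-1}\z^n$ with $y\in V$, let $\mu_i^\Gamma$ be the measure that gives mass $q^{-n}$ to each point of $C_i\cap\Gamma$. Let $\Phi_i^\Gamma$ be its Fourier transform. Then $|\Phi_i^\Gamma|$ is periodic modulo $q\z^n$. With $I_q=[-q/2,q/2]^n$, Parseval's identity gives
\begin{equation}\label{pars}
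\sum_i\int_{I_q}|\Phi_i^\Gamma|^2\,d\xi=q^{-n}|D\cap\Gamma|\ll_D1.
\end{equation}
If $C_i$ and $C_j$ are separated, orthogonality gives
\begin{equation}\label{zero}
\int_{I_q}\Phi_i^\Gamma\,\overline{\Phi_j^\Gamma}\;\widehat\sigma_q\,d\xi
=q^{-n}\sum_{x\in C_i\cap\Gamma}\sigma_q(C_j-x)=0.
\end{equation}
We look for cosets on which $\widehat\sigma_q$ may be replaced by $\widehat\sigma$ in this identity.

Let $0<\epsilon<1$, let $h$ and $R$ be as in Lemma \ref{exp}, and let $M\ge1/\epsilon$ be an integer. Start with an integer $q_0>2R/\epsilon$. For $1\le s\le M$ put $q_s=hq_{s-1}\ell_s$, where the prime $\ell_s$ is large enough for Lemma \ref{exp} to hold with $m=hq_{s-1}$. The sets
$$
\sM_s=q_s\z^n+[-R,R]^n
$$
decrease with $s$, so the sets $Y_s=\sM_{s-1}\setminus\sM_s$ are disjoint. Since $q_{s-1}$ divides $q_s/h$, we have $|\widehat\sigma_{q_s}|\le\epsilon$ outside $\sM_{s-1}$. Together with the other assertions of Lemma \ref{exp}, this shows that
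\begin{equation}\label{close}
|\widehat\sigma_{q_s}-\widehat\sigma|\le2\epsilon\qquad\text{on }I_{q_s}\setminus Y_s.
\end{equation}

Let $\Lambda=q_M^{-1}\z^n$. By \eqref{pars} there is an $s$ such that
$$
\sum_i\int_{Y_s\cap I_{q_M}}|\Phi_i^\Lambda|^2\,d\xi\ll_D\epsilon.
$$
Put $q=q_s$. By Parseval's identity on the finite group $\Lambda/q^{-1}\z^n$, the sum of $|\Phi_i^\Lambda(\xi+\lambda)|^2$ over $\lambda\in q\z^n/q_M\z^n$ equals the average of $|\Phi_i^\Gamma(\xi)|^2$ over the cosets $\Gamma$ of $q^{-1}\z^n$ in $\Lambda$. The set $Y_s$ is periodic modulo $q\z^n$. So one of these cosets satisfies
$$
\sum_i\int_{Y_s\cap I_q}|\Phi_i^\Gamma|^2\,d\xi\ll_D\epsilon.
$$
For this coset, \eqref{pars}, \eqref{zero}, \eqref{close} and the Cauchy--Schwarz inequality give
\begin{equation}\label{small}
\int_{I_q}\Phi_i^\Gamma\,\overline{\Phi_j^\Gamma}\;\widehat\sigma\,d\xi\ll_D\epsilon
\end{equation}
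for all separated $C_i$ and $C_j$.

Now let $\epsilon\to0$, so that $q\to\infty$. Along a subsequence each $\mu_i^\Gamma$ converges weakly. Their sum converges to Lebesgue measure on $D$. Hence the limits have the form $g_i\,dx$, with functions $g_i$ satisfying (i) and (ii). Moreover $\Phi_i^\Gamma\to\widehat g_i$ pointwise and boundedly. By \eqref{pars}, the part of the integral \eqref{small} with $\|\xi\|>R'$ is $O_D(\sup_{\|\xi\|>R'}|\widehat\sigma(\xi)|)$. This tends to $0$ as $R'\to\infty$, uniformly in $\epsilon$. We may therefore pass to the limit, and get
$$
\int_{\R^n}\widehat g_i\,\overline{\widehat g_j}\;\widehat\sigma\,d\xi=0.
$$
By Plancherel's theorem this is (iii).
\end{proof}

\begin{cor}\label{ext}
Let $f:V\to\R^n$ be $1$-preserving. Then there is a map $g:E\to\R^n$ that preserves the distance $1$ and whose graph lies in the closure of the graph of $f$.
\end{cor}

\begin{proof}
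By Lemma \ref{path}, $f$ is bounded on bounded sets. For $z\in E$, let $\Omega(z)$ be the set of all $v\in\R^n$ such that $(z,v)$ lies in the closure of the graph of $f$. This set is compact and not empty. By Tychonoff's theorem it suffices to show the following. For each finite set $Z\subset E$ there are points $v_z\in\Omega(z)$, $z\in Z$, such that $|v_z-v_{z'}|=1$ whenever $|z-z'|=1$.

Let $D$ be an open ball containing $Z$, and let $\eta>0$. Partition $V\cap D$ into finitely many sets $C_i$ such that each $f(C_i)$ has diameter at most $\eta$. Let $g_i$ be the functions of Theorem \ref{trans}.

Suppose that an isometry $\tau$ of $E$ is distributed according to Haar measure. If $|z-z'|=1$, then the pair $(\tau z,\tau z'-\tau z)$ is distributed according to $dx\,d\sigma(u)$. Hence almost every $\tau$ with $\tau Z\subset D$ has the following two properties. First, $\sum_ig_i(\tau z)=1$ for all $z\in Z$. Second, $g_i(\tau z)g_j(\tau z')=0$ whenever $z,z'\in Z$ are at distance $1$ and $C_i$, $C_j$ are separated. Choose such a $\tau$ with $|\tau z-z|<\eta$ for all $z\in Z$.

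For each $z\in Z$ choose an index $i(z)$ with $g_{i(z)}(\tau z)>0$. Then $\tau z$ lies in the closure of $C_{i(z)}$, so there is an $x_z\in C_{i(z)}$ with $|x_z-z|<\eta$. If $|z-z'|=1$, then $C_{i(z)}$ and $C_{i(z')}$ are not separated. The image of an edge between them has length $1$, and so
$$
\big|\,|f(x_z)-f(x_{z'})|-1\,\big|\le2\eta.
$$
Let $\eta\to0$ along a sequence for which all $f(x_z)$ converge. The limits are the required points $v_z$.
\end{proof}

\section{The Beckman--Quarles theorem for rational spaces}
In this section $V$ and $V'$ are arbitrary positive definite quadratic spaces over $\q$, and $r$ and $r'$ are positive numbers represented by $V$ and $V'$, respectively.

\begin{thm}\label{main}
Let $n=\dim V$. The following are equivalent.

\noindent {\rm (i)} $V$ is locally isotropic.

\noindent {\rm (ii)} Every $r$-preserving map $V\to\R^n$ preserves all distances.

\noindent {\rm (iii)} Every $r$-preserving map $V\to V$ preserves all distances.

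\noindent {\rm (iv)} The graph $G(V,r)$ is connected.

\noindent In particular, all four statements hold for every $r$ when $n\ge5$.
\end{thm}

\begin{proof}
We may assume that $r=1$. Suppose that (i) holds, and let $f:V\to\R^n$ be $1$-preserving. Let $g$ be the map given by Corollary \ref{ext}. By the theorem of Beckman and Quarles, $g$ is an isometry of $E$ onto $\R^n$. We show that $f$ is the restriction of $g$.

Let $x\in V$. By Lemma \ref{path} we have $|f(y)-f(x)|\le3$ for all $y\in V$ with $|y-x|<3$. The graph of $g$ lies in the closure of the graph of $f$. Hence $|g(z)-f(x)|\le3$ for all $z\in E$ with $|z-x|<3$. In other words, the open ball of radius $3$ about $g(x)$ lies in the closed ball of radius $3$ about $f(x)$. This forces $f(x)=g(x)$, which proves (ii).

Clearly (ii) implies (iii). Suppose that $G(V,1)$ is not connected. Its components are the cosets of the group generated by the unit vectors of $V$, and this group spans $V$. Translate one component by a nonzero vector, and fix the other components pointwise. The resulting map is $1$-preserving but is not an isometry. Thus (iii) implies (iv).

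Finally, suppose that $V_p$ is anisotropic for some $p$. Then $\{x\in V_p:Q(x)\in\z_p\}$ is a $\z_p$-lattice by \cite[91:1]{om}. It contains the component of $0$ but does not contain $V$. Thus (iv) implies (i).
\end{proof}

We say that $(V,r)$ and $(V',r')$ are {\it similar} if the quadratic spaces $(V,Q/r)$ and $(V',Q'/r')$ are isometric.

\begin{cor}\label{hom}
Let $V$ be locally isotropic and let $\dim V'\le\dim V$. There is a graph homomorphism $G(V,r)\to G(V',r')$ if and only if $(V,r)$ and $(V',r')$ are similar. Every such homomorphism is an affine bijection and an isomorphism of graphs.
\end{cor}

\begin{proof}
Scale both forms so that $r=r'=1$, and embed $V'$ isometrically in $\R^n$. A homomorphism is then a $1$-preserving map, so it preserves all distances by Theorem \ref{main}. After a translation it is a linear isometric embedding of $V$ in $V'$. It is onto because $\dim V'\le\dim V$. The converse is clear.
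\end{proof}

For isomorphisms no local condition is needed, and the proof is elementary.

\begin{thm}\label{iso}
The graphs $G(V,r)$ and $G(V',r')$ are isomorphic if and only if $(V,r)$ and $(V',r')$ are similar.
\end{thm}

\begin{proof}
Only one implication needs a proof. Assume that $r=r'=1$, and let $f$ be an isomorphism with $f(0)=0$. Let $u\ne u'$ be unit vectors. If $u'\ne-u$, then $x+u$ and $x+u'$ have the two common neighbours $x$ and $x+u+u'$. If $u'=-u$, their only common neighbour is $x$. The same holds in $V'$. Hence
$$
f(x+u)+f(x-u)=2f(x)
$$
for every $x\in V$ and every unit vector $u\in V$.

It follows that for unit vectors $u$ and $v$, the vector $f(x+v+au)-f(x+au)$ is an affine function of $a\in\z$. It always has length $1$, so it is constant. Therefore $f$ is additive on the group generated by the unit vectors. Its restriction to this group extends to a linear map $\varphi:V\to V'$, and $Q'(\varphi u)=1$ for all unit vectors $u\in V$. These vectors are dense in the unit sphere of $E$, since they include $e_1$ and its images under all rational reflections. Thus $Q'\circ\varphi=Q$. By symmetry $\dim V=\dim V'$, so $\varphi$ is an isometry of $V$ onto $V'$.
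\end{proof}

For the sum of $n$ squares, a comparison of determinants and Hasse invariants turns Theorem \ref{iso} and Corollary \ref{hom} into the following statement. It contains the isomorphism theorem of \cite{bjn} quoted in the introduction.

\begin{cor}
Let $r$ and $r'$ be positive sums of $n$ rational squares. Then $G(\q^n,r)$ and $G(\q^n,r')$ are isomorphic if and only if one of the following holds:

\noindent {\rm (i)} $n$ is odd and $rr'$ is a rational square;

\noindent {\rm (ii)} $n\equiv2\pmod4$ and $rr'$ is a sum of two rational squares;

\noindent {\rm (iii)} $n\equiv0\pmod4$.

\noindent If $n\ge5$ and none of these holds, then there is no homomorphism from either graph to the other.
\end{cor}

\begin{thebibliography}{99}

\bibitem{bjn} S. Bau, P. Johnson and M. Noble, {\em On single-distance graphs on the rational points in Euclidean spaces}, Canad. Math. Bull. \textbf{64} (2021).

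\bibitem{bq} F. S. Beckman and D. A. Quarles, Jr., {\em On isometries of Euclidean spaces}, Proc. Amer. Math. Soc. \textbf{4} (1953), 810--815.

\bibitem{bp} M. Benda and M. Perles, {\em Colorings of metric spaces}, Geombinatorics \textbf{9} (2000), 113--126.

\bibitem{cz} R. Connelly and J. Zaks, {\em The Beckman--Quarles theorem for rational $d$-spaces, $d$ even and $d\ge6$}, in: Discrete Geometry, Marcel Dekker, New York, 2003.

\bibitem{d} J. Davies, {\em Measurable obstructions for unmeasurable colourings}, arXiv:2610.12301.

\bibitem{ik} H. Iwaniec and E. Kowalski, {\em Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{lm} N. Lyall and \'A. Magyar, {\em Distances and trees in dense subsets of $\z^d$}, Israel J. Math. \textbf{240} (2020).

\bibitem{m1} \'A. Magyar, {\em On the distribution of lattice points on spheres and level surfaces of polynomials}, J. Number Theory \textbf{122} (2007), 69--83.

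\bibitem{m2} \'A. Magyar, {\em On distance sets of large sets of integer points}, Israel J. Math. \textbf{164} (2008), 251--263.

\bibitem{msw} \'A. Magyar, E. M. Stein and S. Wainger, {\em Discrete analogues in harmonic analysis: spherical averages}, Ann. of Math. \textbf{155} (2002), 189--208.

\bibitem{om} O. T. O'Meara, {\em Introduction to quadratic forms}, Springer, 1963.

\bibitem{t} A. Tyszka, {\em A discrete form of the Beckman--Quarles theorem for rational eight-space}, Aequationes Math. \textbf{62} (2001), 85--93.

\bibitem{z1} J. Zaks, {\em A discrete form of the Beckman--Quarles theorem for rational spaces}, J. Geom. \textbf{72} (2001), 199--205.

\bibitem{z2} J. Zaks, {\em The rational analogue of the Beckman--Quarles theorem and the rational realization of some sets in $E^d$}, Rend. Mat. Appl. \textbf{26} (2006).

\end{thebibliography}

\end{document}
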